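\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\sR}{\mathsf R}
\newcommand{\sB}{\mathsf B}
\newcommand{\Red}{\mathsf{red}}
\newcommand{\Blue}{\mathsf{blue}}
\newcommand{\Top}{\mathsf{top}}
\newcommand{\fl}{\mathsf{fl}}
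\newcommand{\Vred}{\cV_{\Red}}
\newcommand{\Vblue}{\cV_{\Blue}}
\newcommand{\Vtop}{\cV_{\Top}}
\newcommand{\Ared}{\widehat{\cV}_{\Red}}
\newcommand{\Ablue}{\widehat{\cV}_{\Blue}}
\newcommand{\Atop}{\widehat{\cV}_{\Top}}
\newcommand{\mured}{\mu^{\Red}_{\Z^3}}
\newcommand{\ez}{\mathfrak e_3}
\DeclareMathOperator{\hgt}{ht}

\title[Ising and Potts interfaces above a hard floor]{An elementary proof of logarithmic delocalization\\ for 3D Ising and Potts interfaces above a hard floor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the low temperature Ising or Potts model in a cube of side $n$, with a blue floor and five red faces. Chen, Gheissari and Lubetzky proved that most of the interface lies at heights between $(1-\varepsilon_\beta)h_n^*$ and $h_n^*=\lfloor \xi^{-1}\log n\rfloor$, where $\xi$ is a point-to-plane connectivity rate of the red phase. We give a short proof of this theorem from the FKG inequality and Peierls estimates. It needs no cluster expansion, no decomposition into walls and ceilings, and no earlier result on interfaces. The main tool is a reflection inequality that allows a planar Peierls argument to be run in one horizontal layer after another. The proof also lowers the upper bound to $(\xi+e^{-23\beta})^{-1}\log n$, so the bound $h_n^*$, which had been conjectured to be sharp, is not.
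\end{abstract}

\maketitle

\section{Introduction}

The $q$-state Potts model on a finite graph $G=(V,E)$ at inverse temperature $\beta$ gives a coloring $\sigma\in\{1,\dots,q\}^V$ the probability
\[
\mu_G(\sigma)\propto\exp\big(-\beta\,\#\{uv\in E:\sigma_u\ne\sigma_v\}\big)\,;
\]
for $q=2$ this is the Ising model. Two of the colors will be called red and blue. Write $[n]=\{1,\dots,n\}$ and $\Lambda_{n,m}=[n]^2\times[m]$. Let $\cL_j=\Z^2\times\{j\}$ be the $j$-th \emph{layer} of $\Z^3$, and let $\cL_{\le j}=\bigcup_{i\le j}\cL_i$. We denote by $\mu^\fl_{n,m}$ the Potts model in $\Lambda_{n,m}$ with the sites of $\cL_{\le0}$ fixed to be blue (the \emph{hard floor}) and all other sites outside the box fixed to be red, and we put $\mu_n^\fl=\mu^\fl_{n,n}$.

Paths and connectivity always refer to nearest neighbors. For $U\subset\Z^3$, let $\partial U$ be the set of edges with exactly one endpoint in $U$, and let $\widehat U$ be the union of $U$ with the finite components of $U^c$. Let $\Vblue$ and $\Vred$ be the blue and red components that contain the boundary sites of the respective color. The \emph{interfaces} $\cI_\Blue$ and $\cI_\Red$ consist of the edges of $\partial\Ablue$ and of $\partial\Ared$ that meet the box. An edge $f$ is identified with its dual plaquette, and $\hgt(f)$ is the third coordinate of its midpoint minus $\frac12$. Thus a plaquette between $\cL_h$ and $\cL_{h+1}$ has height $h$. Up to a translation of the lattice, this is the setting of \cite{CGL}.

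In the absence of a floor, low temperature interfaces are rigid, as shown by Dobrushin \cite{Dob} for the Ising model and by Gielis and Grimmett \cite{GG} for the random-cluster model. A floor restricts the downward fluctuations of the interface, and the interface can regain them by rising. For the Solid-On-Solid (SOS) model, this entropic repulsion lifts the surface to a height of order $\log n$ \cite{BEF,CLMST}; see \cite{MP} for delocalization of general height functions above a floor. In a spin system the floor also acts on the interface through the bubbles of the phase between them. Fr\"ohlich and Pfister \cite{FP} showed that the Ising interface nevertheless delocalizes. Chen, Gheissari and Lubetzky \cite{CGL} determined its height, for every $q\geq2$, up to a factor that tends to $1$ as $\beta\to\infty$. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main result}
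Let $\mured$ be the infinite-volume limit of the Potts measures with red boundary conditions. For large $\beta$ it has almost surely a unique infinite red component $\Vred$, whose complement has only finite components. Set
\begin{equation}\label{eq:xi}
\xi=-\lim_{h\to\infty}\frac1h\log\mured\big(0\leftrightarrow\cL_h\text{ in }\Vred^c\big)\,,\qquad h_n^*=\lfloor\xi^{-1}\log n\rfloor\,.
\end{equation}
The limit exists and $|\xi-4\beta|$ is bounded by a constant depending only on $q$; the routine proof is in Appendix~\ref{app:rate}.

\begin{theorem}\label{thm:main}
For every $q\ge2$ there is a constant $C$ such that the following holds for all large $\beta$ and all $n\ge n_0(q,\beta)$. With $\mu_n^\fl$-probability at least $1-e^{-n/(3\beta)}$, both $\cI=\cI_\Blue$ and $\cI=\cI_\Red$ satisfy
\begin{equation}\label{eq:main}
\Big|\Big\{f\in\cI:\ \hgt(f)\notin\Big[\frac{\log n}{4\beta+5}\,,\ \frac{\log n}{\xi+e^{-23\beta}}\Big]\Big\}\Big|\le\frac C\beta\,n^2\,.
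\end{equation}
In particular, with $\varepsilon_\beta=C/\beta$, each interface has at most $\varepsilon_\beta n^2$ plaquettes whose height is outside $[(1-\varepsilon_\beta)h_n^*,\,h_n^*]$.
\end{theorem}

The last assertion is \cite[Theorem~1.1]{CGL}. It follows from \eqref{eq:main} because $\xi=4\beta+O(1)$.

\begin{remark}
The upper bound $h_n^*$ is conjectured in \cite{CGL} to be sharp. By \eqref{eq:main}, at fixed $\beta$ the typical height is smaller than $h_n^*$ by at least a positive multiple of $\log n$. The source of the gain is that a path in $\Vred^c$ may visit red sites enclosed by other colors, whereas our comparison with the floor only involves paths that avoid a color altogether. We do not identify the true constant in front of $\log n$.
\end{remark}

\subsection{Earlier work and proof ideas}
The only previous proof known to us is that of \cite{CGL}. Its lower bound lifts a random-cluster interface and then attaches downward spikes to it, following the classical mechanism of \cite{BEF}. The cost of lifting is controlled through the cluster expansion of \cite{GG}, an interpolation between the measures with and without a floor, and an a priori bound on the maximal height. Its upper bound compares the hard floor with a Dobrushin interface conditioned to be positive, using the FKG inequality for the fuzzy Potts model \cite{Cha,Hag}. That interface is analyzed with the wall estimates of \cite{GG} and the theory of pillars from \cite{GL,CL}. A further cluster expansion shows that the negative log-probability of a pillar of height $h$ is within $\varepsilon_\beta$ of $\xi h$.

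We keep the outline of \cite{CGL}. In particular, we take from there the use of the open cluster of the red boundary and of spikes, the bound on the area of the interfaces, and the FKG comparison with a conditioned Dobrushin measure. The technical inputs listed above are replaced by three arguments.

\begin{enumerate}[(1),leftmargin=2em]
\item \emph{Moving the floor.} The model in a box of height $m$ is the model in a box of height $m+1$ conditioned on a blue first layer. By monotonicity, the effect of this conditioning is bounded by a ratio of partition functions. These ratios telescope in $m$, so one of them is $e^{O(\beta n)}$, and one is enough.

\item \emph{A reflection inequality.} Under Dobrushin boundary conditions, each bichromatic edge in the first layer above the boundary height costs a factor $q^4e^{-\beta}$. This remains true jointly with any event that is decreasing in the red sites, provided that the boundary height is then raised by one (Lemma~\ref{lem:reflection}). This is the only form of rigidity we need. Deriving rigidity from a reflection in a layer is van Beijeren's idea \cite{vB} for the Ising model, and our iteration over layers is analogous to the bound on nested SOS contours in \cite{CLMST}. For a different approach, by reflection positivity with periodic side conditions, see \cite{SV}.

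\item \emph{A strict inequality between rates.} Non-red paths in the red phase decay at a rate strictly larger than $\xi$. The proof is a local modification in the spirit of \cite{Kes,AG}, made at cut-points like those of \cite{GL}. This gap lets us lose a factor $e^{o(h)}$ in the probability of a pillar of height $h$, and we can therefore simply cut the pillar off the interface. The place to cut is found by a minimal section argument (cf.\ \cite{BIV}), modeled on De Giorgi's density estimate for minimal surfaces.
\end{enumerate}

These arguments occupy Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:rates}, respectively. The precise pillar asymptotics of \cite{CGL}, which also have consequences for the interface without a floor, are neither used nor reproved here.

\section{Logarithmic lower bound}\label{sec:lower}

After collecting the tools used throughout the paper, we show that the open cluster of the red boundary comes close to the floor in only a few columns. We then transfer this to $\cI_\Blue$ and $\cI_\Red$.

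\subsection*{Conventions}
We fix $q$, take $\beta$ large in terms of $q$, and take $n$ large in terms of both. The letter $C$ denotes constants that depend only on $q$ and may change from line to line. An event is \emph{red-decreasing} if it is determined by the set of red sites and is preserved when that set shrinks; \emph{blue-increasing} events are defined in the corresponding way.

\subsection{The random-cluster coupling and monotonicity}
For disjoint sets $\sR,\sB$ of vertices of a finite graph $G$, let $\mu_G^{\sR,\sB}$ be the Potts measure with $\sR$ pinned red and $\sB$ pinned blue. Edges between two pinned vertices play no role and are discarded. A model on $\Z^3$ with finitely many unpinned sites is of this form, with $G$ a large box. We write $\mu_V^\Red$ or $\mu^\Blue_V$ when all sites outside $V$ are pinned to one color. We use the following standard facts; for the first three see \cite[Chapters~1--3]{Gri}.

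\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F:ES} \emph{The FK--Potts coupling.} Given $\sigma\sim\mu_G^{\sR,\sB}$, open each monochromatic edge independently with probability $1-e^{-\beta}$, and close all other edges. The set $\omega$ of open edges has law $\pi(\,\cdot\mid\sR\nleftrightarrow\sB)$. Here $\pi(\omega)\propto(e^\beta-1)^{|\omega|}q^{\kappa(\omega)}$, and $\kappa$ counts the open clusters with no pinned vertex. Given $\omega$, those clusters have independent uniform colors. Under $\pi$, the conditional probability that an edge is closed, given all other edges, lies in $[e^{-\beta},qe^{-\beta}]$.

\item\label{F:graph} \emph{Monotonicity in the graph.} The measure $\pi$ increases stochastically when edges are added. Hence, if $\sR=\emptyset$, the probability that a given set is monochromatic and the probability that it is all blue do not decrease when edges and vertices (unpinned, or pinned blue) are added. This holds for any number of colors.

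\item\label{F:FKG} \emph{The FKG theorem.} A strictly positive measure on $\{0,1\}^V$ is positively associated if the conditional probability of a $1$ at each site is increasing in the values at the other sites.

\item\label{F:count} \emph{Contour counting and isoperimetry.} Call $U\subset\Z^d$, $d\in\{2,3\}$, \emph{solid} if it is finite and both $U$ and $U^c$ are connected. At most $C^s$ solid sets $U$ with $|\partial U|\le s$ contain a given site (see, e.g., \cite{BB}). Every finite $U\subset\Z^3$ satisfies $|U|^{2/3}\le|\partial U|$ \cite{LW}.
\end{enumerate}

Bichromatic edges are closed. So under red boundary conditions, $s$ given edges are all bichromatic with probability at most $(qe^{-\beta})^s$. With \ref{F:count} this gives the Peierls bound
\begin{equation}\label{eq:peierls}
\mu_V^\Red\big(\exists\text{ solid }U\ni v:\ |\partial U|\ge s,\ \partial U\text{ is bichromatic}\big)\le e^{-(\beta-C)s}\qquad(s\ge1)\,,
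\end{equation}
both for finite $V$ and for $V=\Z^3$. Part (a) of the next lemma is the fuzzy Potts FKG inequality of Chayes \cite{Cha} and H\"aggstr\"om \cite{Hag}. We include a proof that covers pinned sites of both colors.

\begin{lemma}\label{lem:mono}
The following statements hold, as do those obtained by exchanging red and blue.
\begin{enumerate}[(a)]
\item The set of red sites is positively associated under $\mu_G^{\sR,\sB}$.
\item If $\sR'\subset\sR$ and $\sB'\supset\sB$, then $\mu_G^{\sR,\sB}(A)\le\mu_G^{\sR',\sB'}(A)$ for every red-decreasing event $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\supset\sB$, let $\tau_U$ be the Potts measure with the $q-1$ non-red colors on the subgraph induced by $U$, with $\sB$ pinned blue.

(a) Fix an unpinned site $u$, and condition on the set $U$ of non-red sites other than $u$. Let $N$ be the set of neighbors of $u$, and let $n_c$ count those of color $c$. The odds of $u$ being non-red rather than red are
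\[
e^{-\beta n_\Red}\sum_{c\ne\Red}\tau_U\big[e^{\beta n_c}\big]
=e^{-\beta|N\setminus U|}\Big(q-1+\sum_{\emptyset\ne S\subset N\cap U}(e^\beta-1)^{|S|}\,\tau_U(S\text{ is monochromatic})\Big).
\]
By \ref{F:graph} this is increasing in $U$, so \ref{F:FKG} applies.

(b) Both measures are obtained by conditioning $\mu=\mu_G^{\sR',\sB}$. By (a), conditioning on $\sR$ being red can only lower the probability of $A$. Next, given that the set of non-red sites is $U$, the probability that $\sB'$ is blue equals $\tau_U(\sB'\text{ is blue})$ if $\sB'\subset U$, and zero otherwise. This is increasing in $U$ by \ref{F:graph}. Hence (a) gives $\mu(A\mid\sB'\text{ is blue})\ge\mu(A)$.
\end{proof}

\subsection{Lower bound for the cluster of the red boundary}
Let $\bP_m$ be the coupling \ref{F:ES} for $\mu_{n,m}^\fl$. Let $\Vtop$ consist of the sites pinned red and the sites joined to them by open paths, and put
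\[
\cX_k=\{x\in[n]^2:\ (x,i)\in\Vtop\text{ for some }1\le i\le k\}\,.
\]

\begin{proposition}\label{prop:lower}
If $k=\lceil\log n/(4\beta+5)\rceil$, then $\bP_n(|\cX_k|\ge n^2/\beta)\le e^{-n}$.
\end{proposition}

The first of two lemmas makes room for one more layer below $\Vtop$. The second shows that $\Vtop$ is very unlikely to leave this room unused.

\begin{lemma}\label{lem:floor}
There is $m\in[n]$ such that, for all $k\ge1$ and $t\ge0$,
\[
\bP_n(|\cX_k|\ge t)\le e^{6\beta n}\,\bP_{m+1}\big(|\cX_{k+1}|\ge t,\ \cX_1=\emptyset\big)\,.
\]
\end{lemma}

\begin{proof}
Let $Z_m^\fl$ and $Z_m^\Blue$ be the partition functions in $\Lambda_{n,m}$ with the floor and the all-blue boundary conditions, counting only edges that meet the box. Put $\rho_m=Z_m^\fl/Z_m^\Blue$. The all-red boundary condition also has partition function $Z_m^\Blue$, and it differs from the floor condition along $n^2$ edges. Thus $|\log\rho_m|\le\beta n^2$, and we can choose $m\in[n]$ with $\rho_{m+1}/\rho_m\le e^{2\beta n}$.

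By Lemma~\ref{lem:mono}(b), the red set is stochastically larger under $\bP_m$ than under $\bP_n$. The set $\Vtop$ is the cluster of the red pinned sites in an independent bond percolation on the red set, so $\bP_n(|\cX_k|\ge t)\le\bP_m(|\cX_k|\ge t)$.

Let $W$ be the event that $[n]^2\times\{1\}$ is blue. Conditioning $\mu^\fl_{n,m+1}$ on $W$ and shifting down by one gives $\mu^\fl_{n,m}$ in $\Lambda_{n,m}$. Therefore
\[
\bP_m(|\cX_k|\ge t)=\bP_{m+1}(|\cX_{k+1}|\ge t\mid W)\,,\qquad
\bP_{m+1}(W)=e^{-4\beta n}Z^\fl_m/Z^\fl_{m+1}\,,
\]
where $4n$ counts the edges from the first layer to the red sides. All edges of $\partial\Vtop$ are closed. So given $\Vtop$, the remaining colors form a Potts model on the subgraph induced by $\Vtop^c$, in which only the blue floor is pinned. By \ref{F:graph},
\[
\bP_{m+1}(W\mid\Vtop)\le\mathbf 1_{\{\cX_1=\emptyset\}}\,\mu^\Blue_{\Lambda_{n,m+1}}(W)=\mathbf 1_{\{\cX_1=\emptyset\}}\,Z^\Blue_m/Z^\Blue_{m+1}\,.
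\]
Since $\cX_{k+1}$ is determined by $\Vtop$, the claim follows, with the factor $e^{4\beta n}\rho_{m+1}/\rho_m\le e^{6\beta n}$.
\end{proof}

\begin{lemma}\label{lem:spikes}
Let $k,m\ge1$ and $\lambda=2^{-6k}e^{-(4k+1)\beta}$. Then $\bP_{m+1}(|\cX_{k+1}|\ge t,\ \cX_1=\emptyset)\le(1+\lambda)^{-t}$.
\end{lemma}

\begin{proof}
Call this event $H$; it depends only on $\omega$. For $S\subset[n]^2$ let $H_S=H\cap\{S\subset\cX_{k+1}\}$. Given $\omega\in H_S$ and $x\in S$, let $(x,a_x)$ be the lowest site of $\Vtop$ above $x$, so that $2\le a_x\le k+1$. Define $\Phi_S(\omega)$ by doing the following for each $x\in S$: open the vertical path from $(x,1)$ to $(x,a_x)$, and close all other edges incident to $(x,1),\dots,(x,a_x-1)$.

The latter sites were not in $\Vtop$, so no open edge of $\Vtop$ is lost, and exactly these sites are added to $\Vtop$. Hence the floor is still disconnected from the red boundary, and $\cX_1(\Phi_S(\omega))=S$. In particular, the sets $\Phi_S(H_S)$ are disjoint.

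Opening an edge does not decrease the weight in \ref{F:ES}, since $e^\beta-1\ge q$. Closing an edge multiplies it by at least $e^{-\beta}$, and we close at most $(4k+1)|S|$ edges. Only the at most $6k|S|$ edges incident to $S\times[k]$ can change, so each image has at most $2^{6k|S|}$ preimages. Thus
\[
1\ge\sum_S\bP_{m+1}(\Phi_S(H_S))\ge\sum_S\lambda^{|S|}\,\bP_{m+1}(H_S)\ge(1+\lambda)^t\,\bP_{m+1}(H)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The two lemmas bound the probability by $\exp(6\beta n-\lambda n^2/(2\beta))$. Since $6\log2<5$, our choice of $k$ gives $\lambda n\to\infty$.
\end{proof}

\subsection{Passing to the blue and red interfaces}
The following lemma turns information about columns into information about plaquettes. It is used for both bounds in the theorem.

\begin{lemma}\label{lem:flat}
With $\bP_n$-probability at least $1-e^{-n^2}$, there is a set of points $x\in[n]^2$, called regular, and an integer $h(x)\ge0$ for each of them, such that:
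\begin{enumerate}[(a)]
\item $(x,h(x)+1)\in\Vtop$, and $(x,i)\in\Ablue$ for all $i\le h(x)$;
\item all but $Cn^2/\beta$ edges of $\cI_\Blue\cup\cI_\Red$ join $(x,h(x))$ to $(x,h(x)+1)$ for some regular $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cI_\Top$ be the set of edges of $\partial\Atop$ that meet the box, and let $\cJ=\cI_\Blue\cup\cI_\Red\cup\cI_\Top$. An edge of $\partial\widehat U$ always joins $U$ to $\widehat U^c$, so all edges of $\cJ$ are closed.

Let $U$ be one of $\Ablue$, $\Ared^c$, $\Atop^c$, and let $\cI$ be the corresponding interface. Both $U$ and $U^c$ are connected, and $\cL_{\le0}\subset U\subset\cL_{\le0}\cup\Lambda_{n,n}$. Hence $\cI$ has a vertical edge in each of the $n^2$ columns. Moreover, $U\cap([n]^2\times\{0,\dots,n\})$ is a solid set containing $(1,1,0)$, and its boundary consists of $\cI$ and $n^2+4n$ fixed edges. Applying \ref{F:count} to the three interfaces, we see that $\cJ$ has at most $C^s$ possible values of size $s$.

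Closing the $n^2$ edges at the floor shows that $\pi(\sR\nleftrightarrow\sB)\ge e^{-\beta n^2}$. By \ref{F:ES},
\[
\bP_n(|\cJ|=s)\le e^{\beta n^2}(Cqe^{-\beta})^s\,.
\]
Summing over $s$, we get $|\cJ|\le(1+C/\beta)n^2$ with probability at least $1-e^{-n^2}$, for a suitable $C$.

Call $x$ regular if its column contains exactly one edge of $\cJ$, and let $h(x)$ be the height of that edge. All three interfaces cross the column there and nowhere else, which gives (a). Every other column contains at least two edges of $\cJ$, so there are at most $Cn^2/\beta$ such columns. This gives (b).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $k$ be as in Proposition~\ref{prop:lower}. A regular $x$ with $h(x)<k$ belongs to $\cX_k$. So, except with probability $e^{-n}+e^{-n^2}$, at most $Cn^2/\beta$ plaquettes of $\cI_\Blue\cup\cI_\Red$ have height less than $k$.
\end{proof}

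\section{Upper bound}\label{sec:upper}

For $j\in\Z$, let $\nu^j$ be the Potts measure in $[n]^2\times\{j-n+1,\dots,j+n\}$ with Dobrushin boundary conditions at height $j$: a site outside this box is blue if it lies in $\cL_{\le j}$, and red otherwise. These measures are vertical translates of one another. From now on, $\delta=e^{-23\beta}$.

We will compare $\mu_n^\fl$ with $\nu^k$, where $k=\lfloor\log n/(\xi+\delta)\rfloor$. Under $\nu^k$ the red phase fills most of $\cL_{k+1}$, except with probability $e^{-n/(2\beta)}$. Inserting the floor multiplies this bound by only $e^{o(n)}$. The latter step uses one estimate, Theorem~\ref{thm:pillar}, which is proved in Section~\ref{sec:rates}.

\subsection{A reflection inequality}

\begin{lemma}\label{lem:reflection}
For every finite set $F$ of edges within $\cL_j$ and every red-decreasing event $A$,
\[
\nu^{j-1}\big(A\cap\{F\text{ is bichromatic}\}\big)\le(q^4e^{-\beta})^{|F|}\,\nu^j(A)\,.
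\]
\end{lemma}

\begin{proof}
Let $\nu_F^{j-1}$ and $\nu_F^j$ be the two measures with the edges of $F$ deleted from the graph. They are mapped to each other by reflecting in $\cL_j$ and exchanging red with blue. By Lemma~\ref{lem:mono}(b) and this symmetry, every $u\in\cL_j$ satisfies
\[
\nu_F^{j-1}(\sigma_u=\Red)\ge\nu_F^{j}(\sigma_u=\Red)=\nu_F^{j-1}(\sigma_u=\Blue)\,.
\]
By \ref{F:ES}, red is also at least as likely at $u$ as any color other than blue, because such a color only occurs on clusters with no pinned site. Hence $\nu_F^{j-1}(\sigma_u=\Red)\ge1/q$. Let $S$ be the set of endpoints of the edges of $F$. Then
\begin{equation}\label{eq:pin}
\nu_F^{j-1}(S\text{ is red})\ge q^{-|S|}\qquad\text{and}\qquad\nu^j(S\text{ is blue})\ge q^{-|S|}\,.
\end{equation}
The first bound follows from Lemma~\ref{lem:mono}(a). The second is the mirror image of the same argument with no edges deleted.

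Restoring $F$ multiplies the weight of a coloring by $e^{-\beta|F|}$ if $F$ is bichromatic, and by $1$ if $S$ is red. Therefore
\[
\nu^{j-1}\big(A\cap\{F\text{ is bichromatic}\}\big)\le e^{-\beta|F|}\,\frac{\nu_F^{j-1}(A)}{\nu_F^{j-1}(S\text{ is red})}\,.
\]
By Lemma~\ref{lem:mono}(b), and because $F$ has no effect once $S$ is pinned,
\[
\nu_F^{j-1}(A)\le\nu_F^j(A\mid S\text{ is blue})=\nu^j(A\mid S\text{ is blue})\le\frac{\nu^j(A)}{\nu^j(S\text{ is blue})}\,.
\]
Now use \eqref{eq:pin} and $|S|\le2|F|$.
\end{proof}

\subsection{Large deviations in a single layer}

\begin{definition}[Islands]
Let $\cN_j$ be the set of sites of $[n]^2\times\{j\}$ that are not joined to the outside of this square by a red path in $\cL_j$. Its components are the \emph{islands} of layer $j$. For $D\subset\cL_j$, we write $\partial_2D$ for its edge boundary within $\cL_j$.
\end{definition}

The set $\cN_j$ grows when the red set shrinks. Under $\nu^{j-1}$, layer $j$ is red outside the square. Each island $D$ is then a solid subset of $\cL_j\cong\Z^2$, the set $\partial_2D$ is bichromatic, and distinct islands have disjoint edge boundaries.

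\begin{lemma}\label{lem:islands}
For every $j$, we have $\nu^{j-1}(|\cN_j|\ge n^2/\beta)\le e^{-n/(2\beta)}$.
\end{lemma}

\begin{proof}
Put $w=q^4e^{-\beta}$. By Lemma~\ref{lem:reflection}, distinct given sets $D_1,\dots,D_r$ are all islands with probability at most $\prod_iw^{|\partial_2D_i|}$. Write $e^{|\cN_j|/n}$ as the product of $1+(e^{|D|/n}-1)$ over the islands $D$, and expand. With $D$ now ranging over all solid subsets of the square, we obtain
\[
\nu^{j-1}\big[e^{|\cN_j|/n}\big]\le\prod_D\Big(1+(e^{|D|/n}-1)\,w^{|\partial_2D|}\Big)\le\exp\Big(\frac1n\sum_D|D|\,(ew)^{|\partial_2D|}\Big).
\]
The second step uses $e^x-1\le xe^x$ and $|D|\le n|\partial_2D|$. By \ref{F:count}, the last sum is at most $n^2\sum_{s\ge4}(Cew)^s\le n^2/(2\beta)$. Markov's inequality completes the proof.
\end{proof}

\subsection{Inserting the floor}
For $1\le k<n$, let $E_k$ be the event that no non-blue path joins $\cL_0$ to $\cL_k$. The next lemma is a variant of the comparison between soft and hard floors in \cite{CGL}. With this choice of event, it follows directly from the Markov property.

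\begin{lemma}\label{lem:soft}
If $A$ is blue-increasing and depends only on $\cL_{k+1}$, then $\mu_n^\fl(A)\le\nu^k(A\mid E_k)$.
\end{lemma}

\begin{proof}
Under $\nu^k$, reveal the colors in $\cL_{\le0}$, and keep revealing the neighbors of revealed non-blue sites. Let $X$ be the final revealed set. The revealed colors determine whether $E_k$ occurs, and on $E_k$ we have $X\subset\cL_{\le k}$. Every site of $X$ adjacent to $X^c$ is blue. So on $E_k$, the conditional law of the colors in $X^c$ is the one obtained from $\nu^k$ by pinning all of $X$ blue. Compared with $\mu_n^\fl$, this measure has a larger set of blue pinned sites and a smaller set of red ones. Apply Lemma~\ref{lem:mono}(b) with the colors exchanged, and average.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $k=\lfloor\log n/(\xi+\delta)\rfloor$. Reflecting the layers by $i\mapsto k+1-i$ and exchanging red with blue maps $\nu^k$ to $\nu^0$. By Theorem~\ref{thm:pillar}, a given site of $[n]^2\times\{0\}$ is therefore joined to $\cL_k$ by a non-blue path with $\nu^k$-probability at most $e^{-(\xi+2\delta)k}=o(1/n)$. Positive association of the blue sites gives
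\[
\nu^k(E_k)\ge\big(1-o(1/n)\big)^{n^2}=e^{-o(n)}\,.
\]
Let $A$ be the event that at least $n^2/\beta$ sites of $[n]^2\times\{k+1\}$ are not joined to the outside of this square by a non-blue path in $\cL_{k+1}$. It is blue-increasing, and it implies $|\cN_{k+1}|\ge n^2/\beta$. By Lemmas~\ref{lem:soft} and~\ref{lem:islands},
\[
\mu_n^\fl(A)\le\nu^k(A)/\nu^k(E_k)\le e^{-n/(2\beta)+o(n)}\,.
\]
If $x$ is regular and $h(x)>k$, then $(x,k+1)\in\Ablue$, so no non-blue path joins this site to the red boundary. Outside $A$ there are thus fewer than $n^2/\beta$ such points $x$. On the event of Lemma~\ref{lem:flat}, at most $Cn^2/\beta$ plaquettes of $\cI_\Blue\cup\cI_\Red$ then have height above $k$. The exceptional probabilities in the lower and upper bounds add up to at most $e^{-n/(3\beta)}$ for large $n$.
\end{proof}

\section{Comparison of the pillar rate with the connectivity rate}\label{sec:rates}

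Let $\cK_v$ be the component of $v$ in the set of non-red sites; it is empty if $v$ is red. We say that $\cK_v$ \emph{reaches distance $r$} if it contains a site at $\ell^\infty$-distance $r$ from $v$. This is a local red-decreasing event. It remains to prove the following bound.

\begin{theorem}\label{thm:pillar}
For all $k\ge k_0(q,\beta)$, all $n$ and all $v\in\cL_{k+1}$,
\[
\nu^0(\cK_v\text{ reaches distance }k)\le e^{-(\xi+2\delta)k}\,.
\]
\end{theorem}

We first prove a slightly better bound in the red phase, and then transfer it to $\nu^0$.

\subsection{A strict inequality in the red phase}

\begin{lemma}\label{lem:strict}
For all large $k$, we have $\mured(\cK_0\cap\cL_k\ne\emptyset)\le e^{-(\xi+3\delta)k}$.
\end{lemma}

\begin{proof}
Let $H$ be the event that $\cK_0$ meets $\cL_k$ and $|\partial\widehat\cK_0|\le4.2k$. When $\cK_0$ is nonempty, $\widehat\cK_0$ is solid and has bichromatic boundary. By \eqref{eq:peierls} and $\xi\le4\beta+C$, the probability that $|\partial\widehat\cK_0|>4.2k$ is at most $e^{-(\xi+1)k}$. So it suffices to show that $\mured(H)\le e^{-(\xi+4\delta)k}$.

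On $H$, each of the layers $1,\dots,k$ contains at least four edges of $\partial\widehat\cK_0$, and at least six if it contains more than one site of $\cK_0$. The latter can happen in at most $k/10$ layers. Hence at least $\lfloor k/3\rfloor-k/10\ge k/5$ of the triples of layers $\{3i-2,3i-1,3i\}\subset[k]$ have exactly one site of $\cK_0$ in each layer. As $\cK_0$ is connected, the three sites in such a triple are of the form $u-\ez,u,u+\ez$, where $\ez=(0,0,1)$. Let $\cP$ be the set of these middle sites $u$. The four horizontal neighbors of each $u\in\cP$ are red.

For a finite set $S$, let $H_S=H\cap\{S\subset\cP\}$. For $\sigma\in H_S$, define $\Psi_S(\sigma)$ by giving the four horizontal neighbors of each $u\in S$ the color $\sigma_u$, and coloring $u$ red. All six neighbors of $u$ are now non-red, so $u\notin\Vred$. The original set $\cK_0$ thus still lies in $\Vred^c$, and
\[
\Psi_S(H_S)\subset\{0\leftrightarrow\cL_k\text{ in }\Vred^c\}\,.
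\]

We claim that $\Psi_S(\sigma)$ determines $S$, and hence also $\sigma$. Removing $S$ cuts $\cK_0$ into $|S|+1$ connected pieces, lying one above the other, of which only the last meets $\cL_k$. The only neighbor in $\cK_0$ of a newly non-red site is the corresponding $u$. So these pieces are non-red components of $\Psi_S(\sigma)$. The first piece is the component of $0$. If a piece does not meet $\cL_k$, it has a unique highest site $y$; then $y+\ez$ is the next site of $S$, and the next piece is the component of $y+2\ez$. This proves the claim.

The map $\Psi_S$ changes colors in a fixed finite set and creates at most $22|S|$ new bichromatic edges. By the Gibbs property and the claim,
\[
\mured(0\leftrightarrow\cL_k\text{ in }\Vred^c)\ge\sum_Se^{-22\beta|S|}\,\mured(H_S)\ge(1+e^{-22\beta})^{k/5}\,\mured(H)\ge e^{5\delta k}\,\mured(H)\,.
\]
By \eqref{eq:xi}, the left side is at most $e^{-(\xi-\delta)k}$ for large $k$.
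\end{proof}

By Lemma~\ref{lem:mono}(b) and the lattice symmetries of $\mured$, it follows that for all large $r$, all finite $V$ and all $v$,
\begin{equation}\label{eq:arm}
\mu_V^\Red(\cK_v\text{ reaches distance }r)\le6e^{-(\xi+3\delta)r}\,.
\end{equation}

\subsection{Cutting a pillar off the interface}
Let $V=[n]^2\times\{1-n,\dots,n\}$ be the box of $\nu^0$, and fix $v\in\cL_{k+1}$. For $0\le r\le k$, the cube $B_r=v+\{-r,\dots,r\}^3$ lies in the layers $1,\dots,2k+1$. Let $Q_r$ be the component of $v$ among the non-red sites of $B_r$. For $r\geq1$, put
\[
c_r=|Q_r\setminus B_{r-1}|\,,\qquad s_r=|\partial\widehat Q_r|\,.
\]
The next lemma compares $Q_r$ with a bubble of the red phase, at a cost exponential in $c_r$. Our task will then be to find $r$ close to $k$ for which $c_r$ is much smaller than $k$.

\begin{lemma}\label{lem:cut}
For $1\le r\le k$ and every nonempty set $Q$,
\[
\nu^0(Q_r=Q)\le e^{21\beta|Q\setminus B_{r-1}|}\,\mu_V^\Red(\cK_v=Q)\,.
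\]
\end{lemma}

\begin{proof}
We may assume that the left side is positive, so that $Q\subset V\cap B_r$. Let $Y$ be the set of sites outside $Q$ that are adjacent to it. None of them is pinned blue. The event $\{Q_r=Q\}$ depends only on $B_r$ and forces $Y\cap B_r$ to be red. There are at most $3|Q\setminus B_{r-1}|$ other sites in $Y$. Given all other colors, each of them is red with probability at least $q^{-1}e^{-6\beta}\ge e^{-7\beta}$. Hence
\[
\nu^0(Q_r=Q)\le e^{21\beta|Q\setminus B_{r-1}|}\,\nu^0(\cK_v=Q)\,.
\]
By the Markov property, $\nu^0(\cK_v=Q)=\nu^0(Y\text{ is red})\,\mu_Q^\Red(Q\text{ has no red site})$, and the same identity holds with $\mu_V^\Red$ in place of $\nu^0$. Finally, $\nu^0(Y\text{ is red})\le\mu_V^\Red(Y\text{ is red})$ by Lemma~\ref{lem:mono}(b).
\end{proof}

\begin{lemma}\label{lem:small}
For large $k$, with $\nu^0$-probability at least $1-e^{-20\beta k}$,
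\begin{equation}\label{eq:small}
s_r\le50(c_r+k)\quad\text{for all }1\le r\le k\,,\qquad\text{and}\qquad|Q_k|\le Ck^{8/3}\,.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut} and \eqref{eq:peierls}, the first condition fails with probability at most
\[
k\sum_{c\ge0}e^{21\beta c}e^{-50(\beta-C)(c+k)}\le2ke^{-25\beta k}\,.
\]

Let $b=\lceil k^{2/3}\rceil$. For $j\in[2k+1]$, let $W_j$ be the event that $\cN_j\cap B_k$ contains $b$ consecutive sites of a row, that is, of a line parallel to the first axis. This event is red-decreasing. It implies that some island $D$ of layer $j$ meets $B_k$ and has $|\partial_2D|\ge b$. Summing Lemma~\ref{lem:reflection} over the possible sets $F=\partial_2D$, we find that every red-decreasing event $A$ satisfies
\[
\nu^{j-1}(W_j\cap A)\le(2k+1)^2e^{-(\beta-C)b}\,\nu^j(A)\le e^{-b}\,\nu^j(A)\,.
\]
The case $F=\emptyset$ of the same lemma gives $\nu^{j-1}(A)\le\nu^j(A)$. Given $J\subset[2k+1]$, apply these inequalities for $j=1,2,\dots$ in turn, with $A=\bigcap_{i\in J,\,i>j}W_i$. The result is
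\[
\nu^0\Big(\bigcap_{j\in J}W_j\Big)\le e^{-b|J|}\,.
\]
So, except with probability $2^{2k+1}e^{-b^2}$, fewer than $b$ of the events $W_j$ occur. Since $b^2\ge k^{4/3}$, the two exceptional probabilities add up to at most $e^{-20\beta k}$ for large $k$.

Suppose that neither exception occurs. Then $s_k\le50(c_k+k)\le Ck^2$. We have $\widehat Q_k\cap\cL_j\subset\cN_j\cap B_k$, because a site of $\cL_j\setminus\cN_j$ is the start of an infinite red path. If $W_j$ does not occur, every maximal row segment of $\widehat Q_k\cap\cL_j$ therefore has fewer than $b$ sites. Each such segment ends at its own edge of $\partial\widehat Q_k$, so these layers together contain at most $bs_k$ sites of $\widehat Q_k$. The other layers contain at most $b(2k+1)^2$ sites. Hence $|Q_k|\le Cbk^2\le Ck^{8/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pillar}]
Put $\eta=\delta/(30\beta)$. Suppose that $\cK_v$ reaches distance $k$, so that $c_r\ge1$ for all $1\le r\le k$, and that \eqref{eq:small} holds. We claim that $c_r\le\eta k$ for some integer $r\in[(1-\eta)k,k]$. If not, then for each such $r$, isoperimetry and the inclusion $Q_{r-1}\subset Q_r\cap B_{r-1}$ give
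\[
|Q_r|^{2/3}\le s_r\le\frac{100}{\eta}\,c_r\le\frac{100}\eta\big(|Q_r|-|Q_{r-1}|\big)\,.
\]
Since $x^3-y^3\le3x^2(x-y)$ for $x\ge y\ge0$, it follows that $|Q_r|^{1/3}-|Q_{r-1}|^{1/3}\ge\eta/300$. There are at least $\eta k$ values of $r$, so $|Q_k|\ge(\eta^2k/300)^3$. For large $k$ this contradicts \eqref{eq:small}, and the claim follows.

Now sum Lemma~\ref{lem:cut} over these $r$ and over the possible values $Q$ of $Q_r$ with $1\le|Q\setminus B_{r-1}|\le\eta k$. Each such $Q$ contains a site at distance $r$ from $v$. By \eqref{eq:arm} and Lemma~\ref{lem:small},
\[
\nu^0(\cK_v\text{ reaches distance }k)\le e^{-20\beta k}+6k\,e^{21\beta\eta k}\,e^{-(\xi+3\delta)(1-\eta)k}\,.
\]
As $\xi+3\delta\le5\beta$ and $26\beta\eta<\delta$, this is at most $e^{-(\xi+2\delta)k}$ for large $k$.
\end{proof}

\appendix

\section{Existence and size of the connectivity rate}\label{app:rate}

Let $a_h$ be the probability in \eqref{eq:xi}. If $0\in\Vred^c$, then its component in $\Vred^c$ is solid and has bichromatic boundary. If this component reaches $\ell^\infty$-distance $r$, it has at least $4r$ boundary edges. By \eqref{eq:peierls}, this has probability at most $e^{-4(\beta-C)r}$. In the other direction, given all other colors, the column from $0$ to $h\ez$ is blue with probability at least $q^{-(h+1)}e^{-(4h+6)\beta}$. Thus
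\[
q^{-(h+1)}e^{-(4h+6)\beta}\le a_h\le e^{-4(\beta-C)h}\,.
\]
Let $t_h=\sup_{x\in\cL_h}\mured(0\leftrightarrow x\text{ in }\Vred^c)$. The probability of reaching distance $2h$ is $o(a_h)$, so $t_h\le a_h\le2(4h+1)^2t_h$ for large $h$.

Almost surely, $x\leftrightarrow y$ in $\Vred^c$ if and only if some finite connected set containing $x$ and $y$ has no red site on its inner vertex boundary. This event is an increasing union of local red-decreasing events, so Lemma~\ref{lem:mono}(a) applies to it in the infinite-volume limit. Together with translation invariance, this gives $t_{h+h'}\ge t_ht_{h'}$. By Fekete's lemma the limit in \eqref{eq:xi} exists, and the bounds on $a_h$ give $|\xi-4\beta|\le C$.

\end{document}
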